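\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\uA}{\underline{A}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title[The injectivity theorem for Du Bois complexes]{On the injectivity theorem for higher Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

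\begin{abstract}
We give a short proof of the injectivity theorem of Musta\c{t}\u{a} and Popa for the duals of the graded pieces of the Du Bois complex, and hence of the fact that $k$-rational singularities are $k$-Du Bois. The only Hodge theory used is Deligne's, and no mixed Hodge modules or cyclic covers appear. The proof works for arbitrary varieties, and so it also recovers the extensions due to Kov\'acs, Chen--Dirks--Olano and Ning.
\end{abstract}

\maketitle

\section{Introduction}

On a singular complex variety $Z$ there are two natural substitutes for the bundle of $p$-forms. The sheaf $\Omega_Z^p$ of K\"ahler differentials is read off from the equations of $Z$, while the graded piece $\DB_Z^p$ of the Du Bois complex reflects its Hodge theory. They are related by a morphism
\[
\sigma_p\colon \Omega_Z^p\longrightarrow \DB_Z^p
\]
in $D^b_{\rm coh}(Z)$, and $Z$ is called \emph{$k$-Du Bois} if $\sigma_0,\dots,\sigma_k$ are isomorphisms.\footnote{The condition is empty for $k=-1$. When $Z$ is not a local complete intersection, it is now often called \emph{strict} $k$-Du Bois.} The main result of Musta\c{t}\u{a} and Popa in \cite{MP} concerns the first $\sigma_p$ that is not known to be an isomorphism: its Grothendieck dual is still injective on cohomology. The purpose of this note is to prove this by a direct argument.

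\medskip
\noindent{\bf Statements.}
We write $\omega_Z^\bullet$ for the dualizing complex of $Z$.

\begin{introthm}\label{thmA}
Let $k\ge 0$ and let $Z$ be a $(k-1)$-Du Bois variety. Then for every $i$, the morphism $\sigma_k$ induces an injection
\[
\sExt^i_{\sO_Z}(\DB_Z^k,\omega_Z^\bullet)\hookrightarrow \sExt^i_{\sO_Z}(\Omega_Z^k,\omega_Z^\bullet).
\]
\end{introthm}

For a local complete intersection, $\omega_Z^\bullet$ is locally a shift of $\omega_Z$, and this is exactly \cite[Theorem~A]{MP}. The case $k=0$ is due to Kov\'acs and Schwede \cite[Theorem~3.3]{KS}. The statement for arbitrary varieties was obtained recently by Chen, Dirks and Olano \cite[Theorem~C]{CDO} and by Ning \cite[Theorem~5.2]{Ning}. As in \cite{MP}, it has the following formal consequence.

\begin{introthm}\label{thmB}
Every variety with $k$-rational singularities is $k$-Du Bois.
\end{introthm}

For local complete intersections this is \cite[Theorem~B]{MP}, found independently by Friedman and Laza \cite{FL}; see \cite{SVV} and \cite{Kov} for general varieties. The proof of Theorem~\ref{thmA} also yields the variant below. It was conjectured by Popa, Shen and Vo, who proved it for isolated singularities \cite{PSV}, and it was established by Kov\'acs \cite[Theorem~1.1]{Kov}.

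\begin{introthm}\label{thmC}
Let $Z$ be a variety such that $\cH^j(\DB_Z^p)=0$ for all $j>0$ and $p<k$. Then for every $i$, the natural map
\[
\sExt^i_{\sO_Z}(\DB_Z^k,\omega_Z^\bullet)\longrightarrow \sExt^i_{\sO_Z}\big(\cH^0(\DB_Z^k),\omega_Z^\bullet\big)
\]
is injective.
\end{introthm}

Thus the contribution here is the proof, not the statements. We do not revisit the results of \cite{MP} on local vanishing and minimal exponents.

\medskip
\noindent{\bf Method and earlier proofs.}
Two routes to these theorems were known. The first goes through Saito's mixed Hodge modules. The proof in \cite{MP} rests on the study of local cohomology in \cite{MP-LC}: it uses the characterization of $k$-Du Bois singularities by the Hodge and Ext filtrations, a bound on the dimension of the singular locus, and a resolution of $\Omega^k_Z$ of Eagon--Northcott type. The proof in \cite{CDO} extends Saito's duality for filtered differential complexes and uses his strictness theorem for duality. The second route, taken in \cite{Kov} and \cite{Ning}, follows \cite{KS}. It requires logarithmic Du Bois complexes and their behavior under hyperplane sections and cyclic covers. It also requires a further construction, because a compactification of $Z$ need not satisfy the hypothesis at infinity.

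We keep the outline of \cite{KS} and \cite{Kov}: compactify, obtain a global surjectivity from Hodge theory, and localize it by Serre duality and Serre vanishing. The middle step is carried out with one explicit sequence of complexes $A_0\to A_1\to\cdots\to A_k$ on the compactification $X$, whose terms are
\[
A_n^p=\Omega_X^p\big(n(p+1)B-(k+1-p)S\big),\qquad 0\le p\le k.
\]
Here $S$ is a general hypersurface of arbitrary degree and $B$ is a fixed divisor at infinity. The complex $A_0$ receives a map from the relative cohomology of the pair $(X,X\cap S)$, and this produces negative twists without cyclic covers. Each map $A_n\to A_{n+1}$ then removes one layer of the error at infinity. Since all terms are line bundle twists of the $\Omega^p_X$, the poles needed for this do not depend on $S$.

To our knowledge this use of the complexes $A_n$ is new, but the other ingredients are not. Factoring a surjection from singular cohomology through K\"ahler forms is an idea of Du Bois and Jarraud \cite{DJ}, applied to truncated de Rham complexes in \cite{FL}, \cite{SVV} and \cite{PSV}. In particular, our argument with $B$ and $S$ omitted is essentially the proof of \cite[Proposition~5.2]{PSV}. Lemma~\ref{poincare} is a form of the filtered Poincar\'e lemma \cite[\S6]{BO}, dual to Deligne's comparison with the pole order filtration \cite[3.1.11]{HodgeII}. The same kind of filtration, taken along $Z$ in an ambient manifold rather than along $S$, is central to \cite{CDO}.

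\section{Definitions and background}

Varieties are reduced, separated and of finite type over $\CC$, and may be reducible. We write $H^i$ for hypercohomology, and $\DD=\RR\sHom(-,\omega^\bullet)$ for Grothendieck duality. Throughout, $X$ is a closed subvariety of a projective space $\PP$.

\subsection{The Du Bois complex and $k$-rational singularities}
We recall the construction from \cite{DB}; see also \cite[Chapters~5 and~7]{PS}. Fix a hyperresolution $\epsilon\colon X_\bullet\to X$. This is an augmented semi-simplicial variety with finitely many nonempty terms $X_j$, all smooth and projective, such that $\CC_X\simeq\RR\epsilon_*\CC_{X_\bullet}$ in the analytic topology. Then
\[
\DB_X^p=\RR\epsilon_*\Omega^p_{X_\bullet},
\]
and $\sigma_p$ is the pull-back of forms. The same recipe defines $\DB^p$ and $\sigma_p$ on any variety. They are functorial and commute with restriction to open subsets, and $\sigma_p$ is an isomorphism on a smooth variety.

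Let $Z$ be irreducible. Take a resolution $\mu\colon\widetilde Z\to Z$ that does not modify the smooth locus, and for which $E=\mu^{-1}(Z_{\rm sing})_{\rm red}$ is a simple normal crossing divisor. As in \cite{MP}, we call $Z$ \emph{$k$-rational} if pull-back gives isomorphisms $\Omega_Z^p\simeq\RR\mu_*\Omega^p_{\widetilde Z}(\log E)$ for $p\le k$. A reducible variety is $k$-rational if it is a disjoint union of irreducible $k$-rational varieties.

\subsection{Forms vanishing along a hypersurface}\label{scn:forms}
In this section we use the analytic topology. Our input from Hodge theory is the following theorem of Deligne; see \cite[\S8.1]{HodgeIII}, \cite[2.3.5]{HodgeII} and \cite[Chapter~5]{PS}.

\begin{quote}
If $Y_\bullet$ is a finite semi-simplicial variety with smooth projective terms, then the spectral sequence $E_1^{p,q}=H^q(Y_\bullet,\Omega^p_{Y_\bullet})\Rightarrow H^{p+q}(Y_\bullet,\CC)$ degenerates at $E_1$. Pull-back by a morphism of such objects is strict for the resulting filtrations.
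\end{quote}

Call a hypersurface $S\subset\PP$ \emph{transverse} if its scheme-theoretic inverse image $S_j$ in each $X_j$ is a smooth, possibly empty, divisor. By Bertini's theorem, there are transverse hypersurfaces of every degree $m\ge1$. Fix one, and put
\[
\Omega^p_{X_j,S}=\ker\big(\Omega^p_{X_j}\to\Omega^p_{S_j}\big).
\]
For $Y=X$ or $Y=X_j$, let $\CC_{Y,S}$ be the extension by zero of the constant sheaf from the complement of the inverse image of $S$. The superscript $\le k$ denotes the quotient of a complex by its terms of degree $>k$.

\begin{lemma}\label{hodge}
For all $i$ and $k$, the following composition is surjective:
\[
H^i(X,\CC_{X,S})\longrightarrow H^i(X_\bullet,\CC_{X_\bullet,S})\longrightarrow H^i\big(X_\bullet,\Omega^{\le k}_{X_\bullet,S}\big).
\]
\end{lemma}

\begin{proof}
The morphism $\CC_{X,S}\to\RR\epsilon_*\CC_{X_\bullet,S}$ is an isomorphism away from $S$, and by proper base change both sides have zero stalks along $S$. So the first map is bijective.

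By the Poincar\'e lemma on $X_j$ and $S_j$, the complex $\Omega^\bullet_{X_j,S}$ resolves $\CC_{X_j,S}$. By Deligne's theorem, the restriction $H^i(X_\bullet,\CC)\to H^i(S_\bullet,\CC)$ has the same rank as its associated graded map, which is the sum of the restrictions $H^q(X_\bullet,\Omega^p_{X_\bullet})\to H^q(S_\bullet,\Omega^p_{S_\bullet})$ with $p+q=i$. The long exact sequences of the pair therefore give
\[
\dim H^i\big(X_\bullet,\Omega^\bullet_{X_\bullet,S}\big)=\sum_{p+q=i}\dim H^q\big(X_\bullet,\Omega^p_{X_\bullet,S}\big).
\]
Thus the spectral sequence of the stupid filtration on $\Omega^\bullet_{X_\bullet,S}$ degenerates at $E_1$, and the second map is surjective.
\end{proof}

\begin{lemma}\label{poincare}
For all $j$ and $k$, the inclusion into $\Omega^{\le k}_{X_j,S}$ of the subcomplex
\[
\sO_{X_j}\big(-(k+1)S_j\big)\longrightarrow\Omega^1_{X_j}(-kS_j)\longrightarrow\cdots\longrightarrow\Omega^k_{X_j}(-S_j)
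\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The quotient complex is supported on $S_j$. Choose local coordinates $s,y_1,y_2,\dots$ with $S_j=\{s=0\}$. A germ of the quotient in degree $p$ can be written uniquely as
\[
\sum_{w=1}^{k-p}s^w\alpha_w+\sum_{w=1}^{k+1-p}s^{w-1}ds\wedge\beta_w,
\]
where $\alpha_w$ and $\beta_w$ are forms in the variables $y$ alone, of degrees $p$ and $p-1$. Let $h$ send this germ to $\sum_w s^w\beta_w/w$. Then $dh+hd$ is the identity of the quotient, which is therefore acyclic.
\end{proof}

\subsection{Coherent complexes on a projective variety}
We need two standard facts.

\begin{lemma}\label{kill}
If $C\in D^b_{\rm coh}(X)$ vanishes outside a hyperplane $L\subset\PP$, then the natural morphism $C\to C(aL)$ is zero in $D^b_{\rm coh}(X)$ for $a\gg0$.
\end{lemma}

\begin{proof}
The complex $G=\RR\sHom(C,C)$ is bounded below, with coherent cohomology. Since cohomology on $X$ commutes with direct limits,
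\[
\varinjlim_a {\rm Hom}\big(C,C(aL)\big)=\varinjlim_a H^0\big(X,G(aL)\big)=H^0(X\smallsetminus L,G)=0.
\]
Hence the identity of $C$ maps to zero at some finite stage.
\end{proof}

\begin{lemma}\label{serre}
Let $u$ be a morphism in $D^b_{\rm coh}(X)$. If $H^q\big(X,u\otimes\sO_X(-m)\big)$ is the zero map for all $q$ and all $m\ge1$, then $\cH^i(\DD u)=0$ for all $i$.
\end{lemma}

\begin{proof}
For $G\in D^b_{\rm coh}(X)$ and $m\gg0$, Serre duality and Serre vanishing give natural isomorphisms
\[
H^{-i}\big(X,G(-m)\big)^\vee\simeq H^i\big(X,(\DD G)(m)\big)\simeq H^0\big(X,\cH^i(\DD G)(m)\big).
\]
So for $m\gg0$ the map $\cH^i(\DD u)(m)$ vanishes on global sections. Its source is globally generated for $m\gg0$, hence the map is zero.
\end{proof}

\section{Results for arbitrary varieties}

\subsection{Twisted de Rham complexes}\label{scn:twisted}
Fix $k\ge0$, an effective divisor $B$ on $\PP$, and a transverse hypersurface $S$. For $n\ge0$ and $0\le p\le k$, put
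\[
D_{n,p}=n(p+1)B-(k+1-p)S.
\]
For a variety $Y$ with a morphism to $\PP$, let $\Omega_Y^p(D_{n,p})$ be the tensor product of $\Omega^p_Y$ with the pull-back of the line bundle $\sO_\PP(D_{n,p})$. We define a complex in degrees $0,\dots,k$ by
\[
A_n(Y)=\big[\sO_Y(D_{n,0})\longrightarrow\Omega^1_Y(D_{n,1})\longrightarrow\cdots\longrightarrow\Omega_Y^k(D_{n,k})\big],
\]
with the following differential. The divisor $D_{n,p+1}-D_{n,p}=nB+S$ is effective and contains the support of $D_{n,p}$. So if a rational function $g$ is a local section of $\sO_\PP(D_{n,p})$, then $g$ and its partial derivatives are sections of $\sO_\PP(D_{n,p+1})$. For a $p$-form $\alpha$ on $Y$ we may thus set
\[
d(g\otimes\alpha)=dg\wedge\alpha+g\otimes d\alpha .
\]
This is well defined by the Leibniz rule, and $d^2=0$ by the symmetry of second derivatives. Since $g$ is differentiated on $\PP$, it does not matter if $\Omega_Y^p$ has torsion, or if a component of $Y$ maps into $B$. The complex $A_n(Y)$ is functorial in $Y$, and the inequalities $D_{n,p}\le D_{n+1,p}$ give functorial morphisms of complexes $A_n(Y)\to A_{n+1}(Y)$.

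Write $A_n=A_n(X)$ and $\uA_n=\RR\epsilon_*A_n(X_\bullet)$. We compute $\RR\epsilon_*$ with Godement resolutions, so that the pull-back maps $A_n\to\uA_n$ are actual morphisms of complexes, which commute with passing from $n$ to $n+1$.

\begin{proposition}\label{surj}
The map $H^i(X,A_0)\to H^i(X,\uA_0)$ is surjective for all $i$.
\end{proposition}

\begin{proof}
By GAGA, applied to the terms of the complexes, we may work in the analytic topology. Away from $S$ the complex $A_0$ is $\Omega_X^{\le k}$, so the inclusion of the constants there extends to a morphism $\CC_{X,S}\to A_0$. Consider
\[
H^i(X,\CC_{X,S})\longrightarrow H^i(X,A_0)\longrightarrow H^i\big(X_\bullet,A_0(X_\bullet)\big)\longrightarrow H^i\big(X_\bullet,\Omega^{\le k}_{X_\bullet,S}\big).
\]
The composition is the surjection of Lemma~\ref{hodge}, and the last map is bijective by Lemma~\ref{poincare}. Hence the middle map is surjective.
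\end{proof}

Now put
\[
C^p={\rm Cone}\big(\Omega_X^p\to\DB_X^p\big)\qquad\text{and}\qquad K_n={\rm Cone}\big(A_n\to\uA_n\big).
\]
Filtering by the degree of forms gives $K_n=F^0K_n\supseteq\cdots\supseteq F^{k+1}K_n=0$. By the projection formula,
\begin{equation}\label{graded}
{\rm Gr}_F^pK_n\simeq C^p(D_{n,p})[-p]\qquad\text{for }0\le p\le k.
\end{equation}
The morphism $K_n\to K_{n+1}$ respects the filtrations. On ${\rm Gr}^p_F$ it is given by the natural map $C^p\to C^p\big((p+1)B\big)$, tensored with $\sO_X(D_{n,p})$.

\subsection{Injectivity}\label{scn:inj}
We now choose $B$ so that these maps vanish for $p<k$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The assertion is local, so we may assume that $Z$ is affine. Taking its projective closure, we write $Z=X\smallsetminus L$ for a hyperplane $L\subset\PP$. By hypothesis, $C^0,\dots,C^{k-1}$ vanish on $Z$. By Lemma~\ref{kill}, there is a positive multiple $B$ of $L$ such that
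\begin{equation}\label{choice}
C^p\longrightarrow C^p(B)\quad\text{is zero for all }p<k.
\end{equation}
Put $N=k(k+1)$, and consider the composition
\[
u\colon\DB_X^k\longrightarrow C^k\longrightarrow C^k(NB).
\]

\noindent\emph{Claim.} For every transverse hypersurface $S$ and every $q$, the map
\[
H^q\big(X,\DB^k_X(-S)\big)\longrightarrow H^q\big(X,C^k(NB-S)\big)
\]
induced by $u$ is zero.

\smallskip
The Claim implies the theorem. Indeed, $u$ does not depend on $S$, and $S$ can have any degree. So $\DD u$ is zero on cohomology sheaves by Lemma~\ref{serre}. Over $Z$, the morphism $\DD u$ is the first arrow in the exact triangle
\[
\DD(C^k|_Z)\longrightarrow\DD(\DB_Z^k)\xrightarrow{\ \DD\sigma_k\ }\DD(\Omega_Z^k)\overset{+1}\longrightarrow,
\]
and therefore $\DD\sigma_k$ is injective on cohomology sheaves.

To prove the Claim, form the complexes of \S\ref{scn:twisted} for $B$ and $S$, and let $Q_n=K_n/F^kK_n$. By \eqref{graded} and \eqref{choice}, the morphism $Q_n\to Q_{n+1}$ is zero on the hypercohomology of every graded piece. It thus takes a class coming from $F^pQ_n$ to a class coming from $F^{p+1}Q_{n+1}$. Since $F^0Q_0=Q_0$ and $F^kQ_k=0$, the composition $Q_0\to Q_k$ is zero on hypercohomology. As $D_{0,k}=-S$ and $D_{k,k}=NB-S$, the sequences $0\to F^kK_n\to K_n\to Q_n\to0$ for $n=0$ and $n=k$ give a commutative diagram with exact middle row:
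\[
\begin{tikzcd}
 & H^q\big(X,\DB_X^k(-S)\big)\arrow[r]\arrow[d] & H^{q+k}(X,\uA_0)\arrow[d,"0"]\\
H^{q+k-1}(X,Q_0)\arrow[r]\arrow[d,"0"'] & H^q\big(X,C^k(-S)\big)\arrow[r]\arrow[d] & H^{q+k}(X,K_0)\\
H^{q+k-1}(X,Q_k)\arrow[r] & H^q\big(X,C^k(NB-S)\big). &
\end{tikzcd}
\]
The right vertical map is zero by Proposition~\ref{surj}. Hence the image in $H^q(X,C^k(-S))$ of any class in $H^q(X,\DB_X^k(-S))$ comes from $H^{q+k-1}(X,Q_0)$. By the lower square, it maps to zero in $H^q(X,C^k(NB-S))$. This proves the Claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $A_n'$ be the kernel of the difference of the two face maps
\[
\epsilon_{0*}A_n(X_0)\longrightarrow\epsilon_{1*}A_n(X_1).
\]
This is a subcomplex of $\uA_n$, whose term of degree $p$ is $\cH^0(\DB_X^p)(D_{n,p})$. The morphism $A_n\to\uA_n$ factors through it, so Proposition~\ref{surj} also holds for $A_0'$. The proof of Theorem~\ref{thmA} now applies unchanged, with $C^p$ the cone of $\cH^0(\DB_X^p)\to\DB_X^p$ and $K_n$ the cone of $A_n'\to\uA_n$.
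\end{proof}

\subsection{$k$-rational implies $k$-Du Bois}
For completeness we include the deduction, which is the one in \cite{MP}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $Z$ be $k$-rational; we may assume that it is irreducible. By functoriality, the pull-back of $p$-forms factors as
\[
\Omega_Z^p\xrightarrow{\ \sigma_p\ }\DB_Z^p\longrightarrow\RR\mu_*\Omega^p_{\widetilde Z}\longrightarrow\RR\mu_*\Omega^p_{\widetilde Z}(\log E).
\]
For $p\le k$ the composition is an isomorphism, so $\DD\sigma_p$ is surjective on cohomology sheaves. By induction on $p$, we may assume that $Z$ is $(p-1)$-Du Bois, and then $\DD\sigma_p$ is also injective on cohomology sheaves by Theorem~\ref{thmA}. Thus $\DD\sigma_p$ is an isomorphism, and by biduality so is $\sigma_p$.
\end{proof}

\end{document}
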